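\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iet}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\PL}{\textsf{PL}}

\title[Free actions by interval exchanges]{Free actions by interval exchange transformations \\ An elementary proof of the Guelman--Liousse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guelman and Liousse found a counterpart of H\"older's theorem for interval exchange transformations: after cutting, reordering and rescaling intervals, a finitely generated group that acts freely and contains $\Z^2$ acts by permuting and rotating finitely many circles. Their proof relies on Gromov's polynomial growth theorem, on a theorem of Dahmani, Fujiwara and Guirardel about polycyclic groups, and on Novak's theorems about the growth of discontinuities.

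We give a short self-contained proof that uses none of these results and does not need finite generation. Their companion theorem on virtually abelian groups follows from the same lemmas.
\end{abstract}

\maketitle

\section{Introduction.}

\begin{defi}
Let $I=[0,1)$. A bijection of $I$ is an \textbf{interval exchange transformation (IET)} if $I$ can be cut into finitely many intervals $[u,v)$ on each of which it is a translation. These maps form a group $\boldsymbol{\iet}$. A subgroup of $\iet$ \textbf{acts freely} if all its point stabilizers are trivial.

\smallskip

The \textbf{rotation} of $J=[u,v)$ by $\alpha\in\R$ sends $x\in J$ to the point of $J$ congruent to $x+\alpha$ modulo the length $|J|$. Its extension by the identity on $I\setminus J$ is a \textbf{restricted rotation}.
\end{defi}

H\"older's theorem reduces free actions by circle homeomorphisms to groups of rotations. For IETs, the models involve several circles.

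\begin{defi}
Let $n\geq 1$ and $I_i=[\frac{i-1}{n},\frac{i}{n})$ for $1\leq i\leq n$. The group $\boldsymbol{G_n}$ consists of the IETs that act on each $I_i$ as the translation onto some $I_j$ followed by a rotation of $I_j$.

\smallskip

A group $G<\iet$ is $\boldsymbol{\PL\circ\iet}$\textbf{-conjugate} to a subgroup of $G_n$ if $(PE)\,G\,(PE)^{-1}\subset G_n$ for some $E\in\iet$ and some homeomorphism $P$ of $I$ whose inverse is affine on each $I_i$.
\end{defi}

We will prove the main theorem of Guelman and Liousse (Theorem 1 of \cite{GL}) in the following form.

\begin{theo}\label{theo1}
If $G<\iet$ acts freely and has a subgroup isomorphic to $\Z^2$, then $G$ is $\PL\circ\iet$-conjugate to a subgroup of $G_n$ for some $n$.
\end{theo}

\begin{rema}
The proof in \cite{GL}, which develops \cite{GLrev} and is the only one we know of, treats finitely generated groups. It first shows that $G$ is virtually abelian, by Gromov's theorem \cite{Gro} and the theorem of \cite{DFG20} on polycyclic subgroups of $\iet$. It then builds the conjugacy using Novak's results on discontinuity growth and centralizers \cite{No09} and the decomposition of an IET into minimal and periodic components.

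The proof below uses none of these. It also makes no use of finite generation, although that hypothesis could be removed in \cite{GL} as well, by means of Proposition 4.1 there.
\end{rema}

We let $\iet$ act on the set of \emph{gluings}, that is, of ways to cut $I$ into finitely many intervals and glue them into circles (Definition \ref{glu}). A group that fixes a gluing satisfies the conclusion of Theorem \ref{theo1}, so the task is to find a fixed point for this action. We start with

\begin{prop}\label{z2}
A subgroup of $\iet$ that is isomorphic to $\Z^2$ and acts freely fixes a gluing.
\end{prop}

To pass to the whole group, we note that an IET $f$ without periodic points fixes at most one gluing. It follows that such a gluing is also fixed by every $g$ for which $f$ and $g^{-1}fg$ commute. In a free action, this commutation needs to be checked at one point only, which is immediate when $f$ is a small rotation. In a virtually abelian group it holds for a power of $f$, and we recover Theorem 2 of \cite{GL}:

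\begin{theo}\label{theo2}
Let $G<\iet$ be virtually abelian. Suppose that some $f\in G$ has no periodic points and is conjugate in $\iet$ to a product of restricted rotations with disjoint supports. Then $G$ is $\PL\circ\iet$-conjugate to a subgroup of $G_n$ for some $n$.
\end{theo}

The algebraic fact that is the starting point of \cite{GL} now becomes, for groups containing $\Z^2$, a consequence of the classification.

\begin{coro}\label{coro1}
A group that contains $\Z^2$ and acts freely by IETs is virtually abelian.
\end{coro}

\begin{rema}
Our ingredients have antecedents, though no result from the following papers is used.

\begin{itemize}
\item The action on gluings is, up to notation, the one given by the cocycle of Juschenko, Matte Bon, Monod and de la Salle (Section 5 of \cite{JMMS}), which takes values in the finitely supported permutations of the circle.

\item Making IETs continuous by cutting and pasting appears in \cite{No09} and \cite{DFG13}. Cornulier \cite{Cor18} deduces it from a fixed point property for much more general groups.

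\item Lemma \ref{unique} adapts the finite invariant set argument used for irrational rotations in Lemma 2.1 of \cite{DFG13} and Lemma 4.3 of \cite{GL}.

\item Proposition \ref{z2} is a concrete use of the fact that $\Z^2$ has one end, in the spirit of \cite{Cor19}. The orbits of the two generators are also played against each other in Section 3 of \cite{GL}, following Minakawa \cite{Mi}.

\item Novak \cite{No10} and Dahmani, Fujiwara and Guirardel (Section 4 of \cite{DFG13}) use small rotations to produce commutators with small support. Section \ref{last} combines a one-point version of their computation with freeness.
\end{itemize}
\end{rema}

\section{Preliminaries.}

\subsection{The action on gluings.} \

Let $I_-=(0,1]$. Each $g\in\iet$ has a left-continuous version $g_-$, which is a bijection of $I_-$: if $g$ translates $[u,v)$, then $g_-$ translates $(u,v]$ by the same amount. For $y\in I_-$, the point $g_-(y)$ is characterized by
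\begin{equation}\label{left}
g(y-t)=g_-(y)-t \quad\text{for all small } t>0.
\end{equation}
Hence $(gh)_-=g_-h_-$. Moreover, $g_-$ and $g$ agree outside a finite set.

\begin{defi}\label{glu}
A \textbf{gluing} is a bijection $s:I\to I_-$ such that $s(x)=x$ for all but finitely many $x$. The group $\iet$ acts on gluings by
$$g\cdot s=g_-\circ s\circ g^{-1}.$$
\end{defi}

One should think of $s$ as attaching the right side of $x$ to the left side of $s(x)$.

The same formula defines an action on all maps $I\to I_-$. For two such maps we set $\boldsymbol{\Delta(s,s')}=\{x\in I : s(x)\neq s'(x)\}$. This set is finite when $s$ and $s'$ are gluings, and in all cases
\begin{equation}\label{equiv}
\Delta(g\cdot s,\,g\cdot s')=g\bigl(\Delta(s,s')\bigr).
\end{equation}

\begin{lemm}\label{unique}
Let $f\in\iet$ have no periodic points and fix a gluing $s$. If $g\in\iet$ is such that $f$ commutes with $g^{-1}fg$, then $g$ fixes $s$.
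\end{lemm}

\begin{proof}
If $f$ fixes a gluing $s'$, the finite set $\Delta(s,s')$ is $f$-invariant by \eqref{equiv}, hence empty. So $s$ is the only gluing fixed by $f$.

As $h=g^{-1}fg$ commutes with $f$, the gluing $h\cdot s$ is fixed by $f$, so $h\cdot s=s$. This equality says that $f$ fixes $g\cdot s$, so $g\cdot s=s$.
\end{proof}

\subsection{Stabilizers.}

\begin{defi}
Let $\J$ be a partition of $I$ into intervals $J_i=[c_{i-1},c_i)$, where $0=c_0<\dots<c_n=1$.

The \textbf{standard gluing} $\boldsymbol{s_\J}$ sends $c_{i-1}$ to $c_i$ for $1\leq i\leq n$ and is the identity elsewhere. It closes each $J_i$ into a circle.

For $x\in J_i$ and $t\in\R$, we write $\boldsymbol{x\oplus t}$ for the image of $x$ under the rotation of $J_i$ by $t$.
\end{defi}

\begin{lemm}\label{stab} \
\begin{enumerate}
\item For every gluing $s$, there are $E\in\iet$ and a partition $\J$ such that $E\cdot s=s_\J$.
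\item An IET $g$ fixes $s_\J$ if and only if $g(x\oplus t)=g(x)\oplus t$ for all $x\in I$ and $t\in\R$. In that case, $g$ acts on each $J_i$ as the translation onto some $J_j$ of the same length followed by a rotation of $J_j$.
\item A subgroup of $\iet$ that fixes a gluing is $\PL\circ\iet$-conjugate to a subgroup of some $G_n$.
\end{enumerate}
\end{lemm}

\begin{proof} \

Item (1). Cut $I$ into pieces $[u,v)$ at the finitely many points $x$ with $s(x)\neq x$; the point $0$ is one of them. As $s$ is the identity on the interiors of the pieces, it maps their left endpoints bijectively onto their right endpoints. Say that $[u',v')$ \emph{follows} $[u,v)$ if $s(u')=v$. This defines a permutation of the pieces. Let $E$ be an IET that lays the pieces down one cycle after another, each cycle in its cyclic order, and let $J_i=[c_{i-1},c_i)$ be the interval filled by the $i$-th cycle.

We check that $E_-(s(x))=s_\J(E(x))$. If $x$ is interior to a piece, both sides equal $E(x)$. Otherwise $x$ is the left endpoint of a piece $K'$, which follows a piece $K$, and $E_-(s(x))$ is the right endpoint of $E(K)$. If $K'$ was not laid first in its cycle, both sides again equal $E(x)$. If $K'$ was laid first in the $i$-th cycle, then $K$ was laid last, and both sides equal $c_i$.

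\smallskip

Item (2). Let $x\in I$. For small $t>0$, we have $x\oplus t=x+t$ and $x\oplus(-t)=s_\J(x)-t$, and likewise at $g(x)$. So for small $t>0$ the equality $g(x\oplus t)=g(x)\oplus t$ always holds, while by \eqref{left}
$$g\bigl(x\oplus(-t)\bigr)=g_-(s_\J(x))-t \qquad\text{and}\qquad g(x)\oplus(-t)=s_\J(g(x))-t.$$
Therefore $g$ fixes $s_\J$ if and only if, for each $x$, the equality $g(x\oplus t)=g(x)\oplus t$ holds for all $t$ near $0$. This local condition, applied at the points $x\oplus t$, shows that $t\mapsto g(x\oplus t)\oplus(-t)$ is locally constant on $\R$, hence constant. This proves the equivalence.

Such a $g$ maps $J_i=c_{i-1}\oplus\R$ onto $g(c_{i-1})\oplus\R$, which is some $J_j$, and $|J_j|=|J_i|$ because IETs preserve Lebesgue measure. The formula $g(c_{i-1}+t)=g(c_{i-1})\oplus t$, for $0\leq t<|J_i|$, gives the stated form.

\smallskip

Item (3). By Item (1), after a conjugation in $\iet$ the group fixes some $s_\J$. Let $P$ be the homeomorphism of $I$ that maps each $J_i$ affinely onto $I_i$. It has the same slope on $J_i$ and $J_j$ whenever $|J_i|=|J_j|$. By Item (2), it therefore conjugates every IET fixing $s_\J$ to an element of $G_n$.
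\end{proof}

\section{Free actions of $\Z^2$.}

Here we prove Proposition \ref{z2}. Let $a,b$ be a basis of the subgroup. By freeness, $a$ and $b$ have no periodic points, and
\begin{equation}\label{cross}
\text{an $a$-orbit and a $b$-orbit have at most one point in common.}
\end{equation}

Take any gluing $s_0$ and set $s_k=b^k\cdot s_0$ for $k\geq 0$. The sets $A=\Delta(s_0,a\cdot s_0)$ and $B=\Delta(s_0,b\cdot s_0)$ are finite. Since $ab=ba$, formula \eqref{equiv} gives
$$\Delta(s_k,a\cdot s_k)=b^k(A) \qquad\text{and}\qquad \Delta(s_k,s_{k+1})=b^k(B).$$
As $b$ has no periodic points, a given $x\in I$ lies in these sets for only finitely many $k$. Thus $s_k(x)$ is eventually constant. Call its final value $s(x)$; it is also the final value of $(a\cdot s_k)(x)$ and of $(b\cdot s_k)(x)$. Hence the map $s:I\to I_-$ satisfies $a\cdot s=b\cdot s=s$. It is injective because every $s_k$ is.

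\smallskip

We claim that $D=\Delta(s_0,s)$ is finite.

\begin{quote}
Indeed, $D\subset\bigcup_{k\geq 0}b^k(B)$, so $D$ is covered by at most $\#B$ orbits of $b$. By \eqref{cross}, an $a$-orbit that meets $D$ does so in a finite set. Being infinite, this orbit contains a point $y\in D$ with $a^{-1}(y)\notin D$. Then $y\notin a(D)=\Delta(a\cdot s_0,s)$, so
$$(a\cdot s_0)(y)=s(y)\neq s_0(y),$$
that is, $y\in A$. Hence $D$ is also covered by at most $\#A$ orbits of $a$, and \eqref{cross} yields $\#D\leq\#A\cdot\#B$.
\end{quote}

Finally, $s_0^{-1}\circ s$ is an injection of $I$ into itself that is the identity outside a finite set, so it is a bijection. Therefore $s$ is a gluing, and it is fixed by $a$ and $b$. \qed

\section{Proof of Theorem \ref{theo2}.}

After conjugating $G$ in $\iet$, we may assume that $f$ is a product of restricted rotations with disjoint supports. Since $f$ has no fixed point, these supports form a partition $\J$ of $I$, and $f$ fixes $s_\J$ by Lemma \ref{stab} (2).

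Let $H$ be an abelian subgroup of finite index in $G$, and let $g\in G$. Every element of $G$ has a positive power in $H$, so for some $p\geq 1$ both $f^p$ and $g^{-1}f^pg$ lie in $H$, and they commute. Lemma \ref{unique}, applied to $f^p$, shows that $g$ fixes $s_\J$. We conclude by Lemma \ref{stab} (3). \qed

\section{Proofs of Theorem \ref{theo1} and Corollary \ref{coro1}.}\label{last}

\noindent\textbf{Proof of Theorem \ref{theo1}.}
By Proposition \ref{z2}, some $a\in G$ without periodic points fixes a gluing. By Lemma \ref{stab} (1), after conjugating $G$ in $\iet$ we may assume that this gluing is $s_\J$, with $\J=\{J_1,\dots,J_n\}$. By Lemma \ref{stab} (3), it suffices to show that every $g\in G$ fixes $s_\J$.

\smallskip

Choose an interval $U=(x-2\varepsilon,x+2\varepsilon)$ on which $g$ is a translation, and such that $U\subset J_i$ and $g(U)\subset J_j$ for some $i$ and $j$.

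By Lemma \ref{stab} (2), the map $a^{n!}$ rotates each $J_k$, so it can be regarded as an element of the torus $\prod_k \R/|J_k|\Z$. By the pigeonhole principle, it has a positive power $f$ that rotates each $J_k$ by some $\alpha_k$ with $|\alpha_k|<\varepsilon$. Like $a$, the map $f$ fixes $s_\J$ and has no periodic points.

On $(x-\varepsilon,x+\varepsilon)$, the map $f$ is the translation by $\alpha_i$ and the map $h=g^{-1}fg$ is the translation by $\alpha_j$. Therefore
$$fh(x)=x+\alpha_i+\alpha_j=hf(x).$$
Since $G$ acts freely, $fh=hf$. By Lemma \ref{unique}, $g$ fixes $s_\J$. \qed

\bigskip

\noindent\textbf{Proof of Corollary \ref{coro1}.}
By Theorem \ref{theo1}, the group embeds in some $G_n$. The elements of $G_n$ that preserve every $I_i$ form an abelian subgroup of index $n!$. \qed

\end{document}
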